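\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\SP}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title[Discrepancy of symplectic lattices: a short proof]{A short proof of the discrepancy bound for general symplectic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya and Konstantoulas showed that almost every general symplectic lattice has power-saving discrepancy along a nested family of Borel sets obeying an integral condition. We give a short proof that works in every even dimension and does not need the condition. Once a primitive vector of a random symplectic lattice is fixed, the lattice points off its line are on average spread uniformly over equally spaced hyperplanes. Poisson summation in one variable and Plancherel's theorem then bound the variance.
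\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq1$ and give $V=\IR^{2n}$ its standard symplectic form $\langle\ ,\ \rangle$. Put $G=\Sp(2n,\IR)$ and $\Gamma=\Sp(2n,\IZ)$. The symplectic lattices $g\IZ^{2n}$, $g\in G$, make up the space $\SP=G/\Gamma$, whose invariant probability measure we denote by $d\Lambda$. A \emph{general} symplectic lattice is the image of $\IZ^{2n}$ under an element of $\GSp^+(2n,\IR)=\IR_{>0}\times G$. It is uniquely of the form $\lambda\Lambda$ with $\lambda>0$ and $\Lambda\in\SP$, and in these coordinates Haar measure is $\lambda^{-1}d\lambda\,d\Lambda$.

Let $\Lambda_\prim$ be the set of primitive vectors of $\Lambda$, and write
\[
\widehat f(\Lambda)=\sum_{v\in\Lambda_\prim}f(v),\qquad
\Theta f(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}f(v),\qquad
c=\frac1{\zeta(2n)}.
\]
The symplectic version \cite{MoSa} of Siegel's mean value theorem \cite{Sieg} says that for every Borel function $f\geq0$ on $V$,
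\begin{equation}\label{eq:siegel}
\int_\SP\widehat f\,d\Lambda=c\int_V f,\qquad\text{and hence}\qquad
\int_\SP\Theta f\,d\Lambda=\int_V f .
\end{equation}
To say something about an individual lattice one needs to control
\[
\Var(\widehat f\,)=\int_\SP\Big(\widehat f-c\int_Vf\Big)^2d\Lambda .
\]

For the space of all unimodular lattices in dimension at least $3$, this is done by Rogers's formula \cite{Rog}. In the plane, optimal bounds have come from Eisenstein series \cite{AM,KM}. On $\SP$, three methods have been used. Athreya and Konstantoulas \cite{AK} classify the $\Gamma$-orbits of pairs of primitive vectors, compute the indices of their stabilizers, apply a Tauberian theorem and average over $\lambda$. Kelmer and Yu \cite{KY} prove $\Var(\widehat f\,)\leq4c\|f\|_2^2$ by the spectral theory of Eisenstein series, treating spherical $f$ first and reaching the other $K$-types with raising operators; see \cite{KY2} for their recent work on related variance bounds. For $n\geq2$, Holm and Kim \cite{HK} obtain explicit second moment formulas as limits of Hecke averages, and Conrad and Holm \cite{CH} give a streamlined version of that argument.

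We will compute the mixed moment of $\widehat f$ and $\Theta h$ directly. The answer involves the following notions.

\begin{defin}
A \emph{test function} is a smooth function $f\geq0$ on $V$ whose support is compact and does not contain $0$. The \emph{symplectic Fourier transform} is
\[
\F h(x)=\int_Vh(y)e^{2\pi i\langle x,y\rangle}\,dy .
\]
It is unitary on $L^2(V)$, and $\F(h\circ g)=(\F h)\circ g$ for $g\in G$.
\end{defin}

\begin{thm}\label{thm:rogers}
Let $f,h$ be test functions. If $n\geq2$, then
\begin{equation}\label{eq:rogers}
\int_\SP\widehat f\cdot\Theta h\,d\Lambda=c\sum_{k\in\IZ}\int_Vf(x)\big(h(kx)+\F h(kx)\big)\,dx .
\end{equation}
If $n=1$, the same holds after subtracting $c\int_\IR\int_Vf(x)\F h(tx)\,dx\,dt$ from the right side.
\end{thm}

For $n\geq2$ this is equivalent, by M\"obius inversion, to the formula of \cite[Theorem 1.5]{HK}. We apply it to the discrepancy
\[
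D(B,\Lambda)=\left|\frac{\#(\Lambda_\prim\cap B)}{\vol(B)}-\frac1{\det(\Lambda)\zeta(2n)}\right| .
\]
By a \emph{continuous family} we mean, as in \cite{AK}, an increasing family $(B_t)_{t>0}$ of Borel sets whose volumes are finite and take all sufficiently large real values. Schmidt \cite{Schm} bounded $D(B_t,\Lambda)$ for almost every lattice in $V$. The main result of \cite{AK}, Theorem 1.3 there, is the bound $D(B_t,\Lambda)=O_\Lambda(\vol(B_t)^{-\delta'})$ for some $\delta'>0$ and almost every general symplectic lattice. It assumes an estimate of the form
\[
\int_{B_t}\int_{B_t}\max\{1,|\langle x,y\rangle|\}^{-\delta}\,dx\,dy\leq C\vol(B_t)^{2-\epsilon}.
\]
We prove it with $\delta'=1/4$ and without this assumption.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $B_t$ be a continuous family of Borel sets in $V$. For Haar-almost every general symplectic lattice $\Lambda$, and also for almost every $\Lambda\in\SP$, there is a $t_0(\Lambda)$ such that
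\[
D(B_t,\Lambda)\leq\frac8{\det(\Lambda)}\vol(B_t)^{-1/4}\qquad\text{for all }t\geq t_0(\Lambda).
\]
\end{thm}

This statement also follows from \cite{KY}, so our contribution is the proof. We unfold along a single primitive vector, as Siegel and Weil \cite{Weil} do for the first moment, and average $\Theta h$ over the stabilizer of that vector. Kelmer and Yu begin with the same unfolding, and the three cases in Lemma \ref{lem:layers} below are those of their constant term computation for powers of the norm. The simplification is that this average can be read off for an \emph{arbitrary} $h$, so no spectral decomposition is needed. The outcome is a sum of hyperplane integrals. A role for such integrals was anticipated in \cite[Section 7]{AK}; they occur, together with their conversion to Fourier transforms, in \cite{HK}.

Besides \eqref{eq:siegel}, we use only uniqueness of invariant measures, Poisson summation and Fourier inversion on $\IR$, Plancherel's theorem and M\"obius inversion. Orbits of pairs, Tauberian theorems, Eisenstein series and Hecke operators do not enter.

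\section{The stabilizer of a vector and its measure}

Write vectors of $V$ as $(r,w,s)\in\IR\times W\times\IR$, where $W=\IR^{2n-2}$ and
\[
\langle(r,w,s),(r',w',s')\rangle=rs'-sr'+\langle w,w'\rangle .
\]
Let $e_1=(1,0,0)$, so that $\langle e_1,(r,w,s)\rangle=s$. The stabilizer $H$ of $e_1$ in $G$ is the semidirect product of $\Sp(2n-2,\IR)$ and a Heisenberg group. Its elements are the maps
\begin{equation}\label{eq:H}
p_{m,a,b}(r,w,s)=\big(r+\langle a,w\rangle+sb,\ m(w+sa),\ s\big)
\end{equation}
with $m\in\Sp(2n-2,\IR)$, $a\in W$ and $b\in\IR$, and $dm\,da\,db$ is a bi-invariant Haar measure. The subgroup $\Gamma_H=\Gamma\cap H$ consists of the elements with $m,a,b$ integral. Hence $H/\Gamma_H$ has an invariant probability measure $\nu$: choose $m$ by normalized Haar measure in a fundamental domain for $\Sp(2n-2,\IR)/\Sp(2n-2,\IZ)$, and independently choose $(a,b)$ uniformly in $[0,1)^{2n-1}$. When $n=1$, only $b$ is present.

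The group $\Gamma$ is transitive on $\IZ^{2n}_\prim$. Indeed, the form is unimodular, so a primitive $x$ has an integral partner $y$ with $\langle x,y\rangle=1$. Then $\IZ x+\IZ y$ is an orthogonal summand of $\IZ^{2n}$ with unimodular complement, and induction extends $x,y$ to a symplectic basis. The same argument over $\IR$ gives, for each $x\neq0$, some $g_x\in G$ with $g_xe_1=x$.

\begin{lemma}\label{lem:unfold}
For Borel functions $f\geq0$ on $V$ and $\Psi\geq0$ on $\SP$,
\[
\int_\SP\widehat f\cdot\Psi\,d\Lambda=c\int_Vf(x)\int_{H/\Gamma_H}\Psi(g_xp\IZ^{2n})\,d\nu(p)\,dx .
\]
\end{lemma}

\begin{proof}
Identify $G/H$ with $V\setminus\{0\}$, on which Lebesgue measure is $G$-invariant. The functionals
\[
\phi\mapsto\int_{G/\Gamma}\sum_{\gamma\in\Gamma/\Gamma_H}\phi(g\gamma)\,d(g\Gamma),
\qquad
\phi\mapsto\int_V\int_{H/\Gamma_H}\phi(g_xp)\,d\nu(p)\,dx
\]
define nonzero $G$-invariant Radon measures on $G/\Gamma_H$, so they are proportional. Taking $\phi(g)=f(ge_1)\Psi(g\IZ^{2n})$ gives the formula up to a constant independent of $f$ and $\Psi$. The case $\Psi=1$ and \eqref{eq:siegel} show that the constant is $c$.
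\end{proof}

\section{Hyperplane integrals and Poisson summation}

We now evaluate the inner integral of Lemma \ref{lem:unfold} for $\Psi=\Theta h$.

\begin{lemma}\label{lem:layers}
Let $h$ be a test function and put $\rho(s)=\int_W\int_\IR h(r,w,s)\,dr\,dw$. Then
\[
\int_{H/\Gamma_H}\Theta h(p\IZ^{2n})\,d\nu(p)=\sum_{k\in\IZ}h(ke_1)+\sum_{s\in\IZ}\rho(s),
\]
where the term $\rho(0)$ is omitted if $n=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, we must average
\[
\sum_{(k,w,s)\in\IZ^{2n}}h\big(k+\langle a,w\rangle+sb,\ m(w+sa),\ s\big)
\]
over $m,a,b$. All terms are non-negative, so we may sum and integrate in any order. Recall that if $\xi\in\IR^l$ is uniformly distributed modulo $\IZ^l$, then $\sum_{z\in\IZ^l}\phi(z+\xi)$ has mean $\int_{\IR^l}\phi$.

Consider the terms with a fixed $s\neq0$. Since $sb$ is uniform modulo $1$, averaging over $b$ turns the sum over $k$ into an integral over the first coordinate. Since $sa$ is uniform modulo $\IZ^{2n-2}$, averaging over $a$ then turns the sum over $w$ into an integral over $W$. As $\det m=1$, these terms give $\rho(s)$.

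Terms with $s=0$ and $w\neq0$ exist only if $n\geq2$. For them $\langle a,w\rangle$ is uniform modulo $1$, so averaging over $a$ gives $\sum_{w\neq0}\int_\IR h(r,mw,0)\,dr$. By \eqref{eq:siegel} in $W$, the mean of this over $m$ is $\rho(0)$.

The terms with $s=0$ and $w=0$ give $\sum_kh(ke_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rogers}]
The function $\rho$ is smooth and compactly supported, and $\F h(te_1)=\int_\IR\rho(s)e^{2\pi its}\,ds$. Poisson summation and Fourier inversion give
\[
\sum_{s\in\IZ}\rho(s)=\sum_{k\in\IZ}\F h(ke_1),\qquad\rho(0)=\int_\IR\F h(te_1)\,dt .
\]
Applying Lemma \ref{lem:layers} to $h\circ g_x$, we therefore get
\[
\int_{H/\Gamma_H}\Theta h(g_xp\IZ^{2n})\,d\nu(p)=\sum_{k\in\IZ}\big(h(kx)+\F h(kx)\big),
\]
with $\int_\IR\F h(tx)\,dt$ subtracted if $n=1$. Insert this in Lemma \ref{lem:unfold}. The sums and integrals can be interchanged because $h$ and $\F h$ decay rapidly and $f$ vanishes near $0$.
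\end{proof}

\section{M\"obius inversion and the mean square error}

In this section we deduce the variance bound of \cite{KY}, up to the value of the constant. For $n\geq2$ it is enough to estimate \eqref{eq:rogers} term by term.

\begin{prop}\label{prop:var}
For every $n\geq1$ there is a constant $C_n$ such that
\[
\Var(\widehat f\,)\leq C_n\|f\|_2^2
\]
whenever $f$ is a test function or the indicator of a Borel set of finite volume.
\end{prop}

It suffices to treat test functions. Indeed, such an indicator $\chi$ is the limit in both $L^1$ and $L^2$ of test functions $\phi_j$. By \eqref{eq:siegel} applied to $|\phi_j-\chi|$, we have $\widehat{\phi_j}\to\widehat\chi$ in $L^1(\SP)$, hence almost everywhere along a subsequence. Fatou's lemma then carries the bound over to $\chi$.

So let $f$ be a test function, and for integers $d\geq1$ put
\[
f_d(x)=f(dx),\qquad M_d=\int_\SP\widehat f\cdot\Theta f_d\,d\Lambda\geq0 .
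\]
M\"obius inversion gives $\widehat f=\sum_d\mu(d)\Theta f_d$, a finite sum at each lattice. By Fubini's theorem,
\begin{equation}\label{eq:mobius}
\Var(\widehat f\,)=\sum_{d\geq1}\mu(d)M_d-c^2\Big(\int_Vf\Big)^2\qquad\text{provided }\sum_{d\geq1}M_d<\infty .
\end{equation}

\begin{proof}[Proof for $n\geq2$]
The term $k=0$ of \eqref{eq:rogers} is $c\int f\int h$. By Cauchy--Schwarz and Plancherel, each term with $k\neq0$ has modulus at most $2c|k|^{-n}\|f\|_2\|h\|_2$. Taking $h=f_d$, we find
\[
\Big|M_d-c\,d^{-2n}\Big(\int_Vf\Big)^2\Big|\leq4c\,\zeta(n)\,d^{-n}\|f\|_2^2 .
\]
Thus \eqref{eq:mobius} applies. Since $\sum_d\mu(d)d^{-2n}=c$, it gives $\Var(\widehat f\,)\leq4c\,\zeta(n)^2\|f\|_2^2$.
\end{proof}

In the plane the sums over $k$ and $d$ in this estimate diverge. We keep them together and recognize a unitary operator.

\begin{proof}[Proof for $n=1$]
Let
\[
\Phi(t)=\int_Vf(x)\F f(tx)\,dx=\int_V\int_Vf(x)f(y)e^{2\pi it\langle x,y\rangle}\,dx\,dy .
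\]
The first expression shows that $\Phi$ and $\Phi'$ decay rapidly. The second shows that $\Phi$ is even and $\Phi(0)=(\int f)^2$. For $0\leq\epsilon\leq\frac12$ and $t>0$ put $\Phi_\epsilon(t)=t^{-\epsilon}\Phi(t)$, and define
\[
E_\epsilon(d)=\sum_{k\geq1}\Phi_\epsilon(k/d)-d\int_0^\infty\Phi_\epsilon,\qquad
S(\epsilon)=\sum_{d\geq1}\frac{\mu(d)}{d^{2+2\epsilon}}E_\epsilon(d).
\]
Comparing $\Phi_\epsilon(k/d)$ with the mean of $\Phi_\epsilon$ on $[k/d,(k+1)/d]$ gives
\[
|E_\epsilon(d)|\leq d\int_0^{1/d}|\Phi_\epsilon|+\int_{1/d}^\infty|\Phi_\epsilon'|=O_f(\sqrt d\,)
\]
uniformly in $\epsilon$. Each $E_\epsilon(d)$ is continuous in $\epsilon$, so $S$ is continuous on $[0,\frac12]$.

Since $\F f_d(x)=d^{-2}\F f(x/d)$, Theorem \ref{thm:rogers} reads
\[
M_d=c\sum_{k\neq0}\int_Vf(x)f(dkx)\,dx+\frac c{d^2}\big(\Phi(0)+2E_0(d)\big).
\]
Only finitely many pairs $(d,k)$ give a nonzero integral, so \eqref{eq:mobius} applies. As $\sum_{d\mid l}\mu(d)=0$ for $l>1$, it yields
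\[
\Var(\widehat f\,)=c\int_Vf(x)\big(f(x)+f(-x)\big)\,dx+2c\,S(0).
\]
We will show that $|S(0)|\leq\|f\|_2^2$, which gives the proposition with $C_1=4c$.

The dilations $T_t\phi(x)=t\phi(tx)$, $t>0$, are unitary on $L^2(V)$ and satisfy $T_tT_{t'}=T_{tt'}$. For $\epsilon>0$, the operator $Z=\sum_{k\geq1}k^{-1-\epsilon}T_k$ commutes with its adjoint and has inverse $\sum_{d\geq1}\mu(d)d^{-1-\epsilon}T_d$, both series converging absolutely in norm. Hence
\[
U=Z(Z^*)^{-1}=\sum_{d,k\geq1}\frac{\mu(d)}{(dk)^{1+\epsilon}}T_{k/d}
\]
is unitary. From $\int_Vf\cdot T_t\F f=t\Phi(t)$ we obtain
\[
S(\epsilon)=\int_Vf\cdot U\F f-\frac1{\zeta(1+2\epsilon)}\int_0^\infty\Phi_\epsilon .
\]
The first term has modulus at most $\|f\|_2^2$, and the second tends to $0$ with $\epsilon$. By continuity, $|S(0)|\leq\|f\|_2^2$.
\end{proof}

\begin{rem}
The unitarity of $U$ is an operator form of $|\zeta(\sigma+i\tau)|=|\zeta(\sigma-i\tau)|$. It stands in for the unitarity of the scattering term in the spectral proofs \cite{AM,KM,KY}.
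\end{rem}

\section{From the variance to almost every lattice}

The last step is the usual interpolation along a sparse sequence of sets, as in \cite{Schm} and \cite[Section 9]{AK}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any lattice $\Lambda$ put
\[
R(B,\Lambda)=\#(\Lambda_\prim\cap B)-\frac{c\vol(B)}{\det(\Lambda)},
\]
so that $D(B,\Lambda)=|R(B,\Lambda)|/\vol(B)$ and $R(B,\lambda\Lambda)=R(\lambda^{-1}B,\Lambda)$. For each large integer $j$ choose a member $A_j$ of the family with volume $j^4$. For every $\lambda>0$, Proposition \ref{prop:var} gives
\[
\int_\SP\sum_jj^{-6}R(A_j,\lambda\Lambda)^2\,d\Lambda\leq C_n\lambda^{-2n}\sum_jj^{-2}<\infty .
\]
Hence $\sum_jj^{-6}R(A_j,\Lambda)^2$ converges for almost every $\Lambda\in\SP$ and, by Fubini's theorem, for almost every general symplectic lattice $\Lambda$. For any such lattice, $R(A_j,\Lambda)=o(j^3)$.

Given a large $t$, choose $j$ with $j^4\leq\vol(B_t)<(j+1)^4$. The family is nested, so $A_{j-1}\subset B_t\subset A_{j+1}$. Therefore
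\[
|R(B_t,\Lambda)|\leq\max_\pm|R(A_{j\pm1},\Lambda)|+c\,\frac{(j+1)^4-(j-1)^4}{\det(\Lambda)}
=\Big(\frac{8c}{\det(\Lambda)}+o(1)\Big)j^3 .
\]
Since $c<1$ and $j^3\leq\vol(B_t)^{3/4}$, division by $\vol(B_t)$ completes the proof.
\end{proof}

\begin{rem}
We chose the exponent $1/4$ for brevity. Schmidt's dyadic argument turns the same variance bound into the rate $\vol(B_t)^{-1/2}\log^2\vol(B_t)$; see \cite{Schm,KY}.
\end{rem}

\end{document}
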